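# Singularities in codimension one and two of irreducible components of module varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobiński and Zwara proved that the closure of the set of periodic modules over a concealed canonical algebra is regular in codimension one. We prove this for every irreducible component of every module variety over a piecewise hereditary or shod algebra. We also prove that the normalization of each such component is regular in codimension two. Both bounds are sharp already for periodic modules over canonical algebras. In particular, the expectation of Bobiński and Zwara that their components are normal is false.

## 1. Introduction

Let $k$ be an algebraically closed field and $\Lambda$ a finite-dimensional algebra given by a bound quiver. Write $X_{\mathbf d}$ for the reduced variety of $\Lambda$-modules of dimension vector $\mathbf d$, with its action of $G=\mathrm{GL}_{\mathbf d}$. An irreducible variety is *regular in codimension $c$* if its singular locus has codimension greater than $c$.

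Let $\mathcal P(\mathbf d)\subseteq X_{\mathbf d}$ be the set of modules of projective dimension at most one, and $\mathcal U(\mathbf d)$ the set of $\tau$-periodic modules. If $\Lambda$ is triangular and $\mathcal P(\mathbf d)\ne\emptyset$, then $\overline{\mathcal P(\mathbf d)}$ is an irreducible component [BaS]. If $\Lambda$ is concealed canonical and $\mathcal U(\mathbf d)\neq\emptyset$, this component equals $\overline{\mathcal U(\mathbf d)}$; see [BZ2].

### Previous results

Regularity in codimension one has been established for the following components:

- $\overline{\mathcal U(\mathbf d)}$ over concealed canonical algebras (Bobiński–Zwara [BZ2, Theorem 1]);
- orbit closures of directing modules (Bobiński [B2], corrected in [BZ2]);
- the components of $X_{\mathbf d}$ when $\Lambda$ is tame quasi-tilted and $\mathbf d$ is the dimension vector of an indecomposable module ([B3], corrected in [BZ2]);
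- orbit closures of modules in $\operatorname{add}T$, where $T$ is the canonical tilting module of a strict shod algebra [B4].

Over tame algebras the first two families are normal [BS, BZ1]. For a canonical algebra of type $(m_1,\dots,m_t)$, with $t\geq3$ and all $m_i\geq2$, Bobiński [B1, Theorem 1.3] proved that the whole variety $X_{\mathbf d}$ is normal for all dimension vectors of regular modules if and only if $\sum 1/(m_i-1)>2t-5$. The failures in that theorem come from reducibility, so they do not decide whether $\overline{\mathcal U(\mathbf d)}$ is normal. In [BZ2] the authors state the expectation that the components $\overline{\mathcal P(\mathbf d)}$ are normal, or at least regular in codimension one.

### New results

An algebra is *piecewise hereditary* if each block is derived equivalent to a hereditary algebra or to a weighted projective line. This includes all quasi-tilted algebras [HRS, Ha], hence all tilted and all concealed canonical algebras. An algebra is *shod* if each indecomposable module has projective or injective dimension at most one.

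**Theorem A.** *Let $\Lambda$ be piecewise hereditary or shod. Let $Z$ be any irreducible component of any $X_{\mathbf d}$, with normalization $\nu\colon\widetilde Z\to Z$. Then:*

1. *$Z$ is regular in codimension one.*
2. *$\widetilde Z$ is regular in codimension two.*
3. *If $\operatorname{char}k=0$, then $\nu$ is unramified over the complement of a closed subset of codimension at least three.*
4. *Every module whose orbit is maximal in $Z$ is a smooth point of $Z$.*

Part (1) contains the four results listed above; for directing modules, pass to the support algebra, which is tilted (see [B2]). To my knowledge, parts (2) and (3) are new even for $\overline{\mathcal U(\mathbf d)}$. They show that a normal component is automatically regular in codimension two. In characteristic zero, they show that the only singularities in codimension two are meetings of smooth branches.

**Theorem B (sharpness).** *The following hold in every characteristic.*

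1. *For every canonical algebra of type $(2,2,2,2,2,2)$, some $\overline{\mathcal U(\mathbf d)}$ has non-normal locus of codimension exactly two.*
2. *For type $(2,2,2)$, some $\overline{\mathcal U(\mathbf d)}$ is normal with singular locus of codimension three.*
3. *There is a triangular algebra of global dimension two for which some $\overline{\mathcal P(\mathbf d)}$ is singular in codimension one.*

**Theorem C.** *Let $\Lambda$ be canonical of type $(m_1,\dots,m_t)$, in any characteristic. If*
$$\sum_{i=1}^t\frac1{m_i-1}<2t-5,$$
*then, for the dimension vector $\mathbf d$ of some regular module, $\overline{\mathcal U(\mathbf d)}$ is neither normal nor Cohen–Macaulay.*

The proof also gives a directing module with non-normal orbit closure (Corollary 7).

Together with [B1], Theorem C decides whether $\overline{\mathcal U(\mathbf d)}$ is normal for all regular $\mathbf d$, except for five weight types:
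$$(4,4,4),\quad(3,5,5),\quad(3,4,7),\quad(2,2,3,3),\quad(2,2,2,2,2).$$
I do not settle these five types, nor Theorem A(3) in positive characteristic.

### Conventions

Varieties are reduced but may be reducible. We use the following standard facts about smooth morphisms.

- They are open, so preimages commute with closures.
- The preimage of an irreducible closed subvariety is reduced and locally equidimensional, and each of its components dominates that subvariety.
- Codimension, reducedness, regularity and normality are preserved and reflected at corresponding points.
- Normalization commutes with smooth base change.

## 2. A linear local model

Let $\mathbf d=\mathbf a+\mathbf b$, and let $B\subseteq X_{\mathbf a}\times X_{\mathbf b}$ be an open subset such that
$$\operatorname{Hom}(V,U)=0=\operatorname{Ext}^1(U,V)\qquad\text{for all }(U,V)\in B.\tag{$*$}$$
The smoothness assertion in the next lemma is a variant of [BZ2, Proposition 3.1] and [CBS, Theorem 1.3].

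**Lemma 1.** *There are a vector bundle $\pi\colon Q\to B$ and a bundle map $Q\to Q'$ whose reduced kernel $K$ has fibres $K_{(U,V)}=\operatorname{Ext}^1(V,U)$. There are smooth morphisms*
$$X_{\mathbf d}\xleftarrow{\ \mu\ }W\xrightarrow{\ q\ }K$$
*such that $q$ is surjective and $\mu(w)$ is isomorphic to the middle term of the extension $q(w)$.*

*Proof.* Let $\mathsf X$ be the module scheme. In its subscheme of block upper triangular points $\left(\begin{smallmatrix}U&*\\0&V\end{smallmatrix}\right)$, let $\mathsf E$ be the open part lying over $B$. We check that the action map $G\times\mathsf E\to\mathsf X$ satisfies the infinitesimal criterion for smoothness.

Let $(R,\mathfrak m)$ be an Artin local $k$-algebra with residue field $k$, and let $0\ne\epsilon\in\mathfrak m$ satisfy $\mathfrak m\epsilon=0$. Take $M\in\mathsf X(R)$ together with a lift of $M\bmod\epsilon$ to $G\times\mathsf E$. After lifting the group element and conjugating, we may assume that this element is $1$. The lower left block of $M$ is then $\epsilon z$, with $z$ defined over $k$.

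Let $U,V$ be the diagonal blocks of $M\bmod\mathfrak m$. The lower left blocks of the relations say that $z$ is a cocycle for $\operatorname{Ext}^1(U,V)$. By $(*)$, there is $h$ with $z_\alpha=V_\alpha h_{s\alpha}-h_{t\alpha}U_\alpha$ for all arrows $\alpha$. Conjugation by $\left(\begin{smallmatrix}1&0\\\epsilon h&1\end{smallmatrix}\right)$ makes $M$ upper triangular and changes nothing modulo $\epsilon$. This proves smoothness. Passing to reduced schemes gives a smooth map $\mu\colon W=G\times\mathsf E_{\rm red}\to X_{\mathbf d}$.

The possible upper right blocks form a trivial vector bundle on $B$. The relations define a bundle map on it with reduced kernel $\mathsf E_{\rm red}$. The coboundary map $h\mapsto(h_{t\alpha}V_\alpha-U_\alpha h_{s\alpha})_\alpha$ is injective on every fibre, since $\operatorname{Hom}(V,U)=0$. Its image is therefore a subbundle, and it lies in that kernel. Let $Q$ be the quotient by this subbundle. Then $\mathsf E_{\rm red}\to K$ is an affine bundle, which gives $q$. ∎

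Identify $B$ with the zero section of $K$. For a $G$-stable subset $A\subseteq X_{\mathbf d}$, let $A^\sharp\subseteq K$ be the set of extensions with middle term in $A$. It is stable under nonzero scalars, and
$$q^{-1}(A^\sharp)=\mu^{-1}(A),\qquad (\overline A)^\sharp=\overline{A^\sharp}.$$
If $Z$ is a component of $X_{\mathbf d}$, then $Z^\sharp$ is a locally equidimensional union of components of $K$.

A component $Y$ of $K$ is closed and stable under scalars. Hence its *support* $S=\pi(Y)=Y\cap B$ is closed and irreducible. We call $e=\dim Y-\dim S$ its *rank*.

**Lemma 2.** *Let $Y$ be a component of $K$ with support $S$ and rank $e$.*

(a) *We have $e=\min_{b\in S}\dim K_b$. Over the open set $S^\circ\subseteq S$ where the minimum is attained, $Y$ coincides with $K$ and is a vector bundle. In particular, $S$ determines $Y$.*

(b) *The normalization of $Y$ is smooth over the complement of a closed subset of $S$ of codimension at least two.*

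*Proof.* (a) The map $Q\to Q'$ has constant rank on the reduced variety $S^\circ$, so $K|_{S^\circ}$ is a vector bundle. It is irreducible and contains a dense subset of $Y$. Its closure is therefore $Y$.

(b) Let $\widetilde S$ be the normalization of $S$. The bundle $K|_{S^\circ}$ defines a rational section over $\widetilde S$ of the Grassmann bundle of $Q$. Outside codimension two, $\widetilde S$ is smooth and this section is defined. Remove the image of the bad set from $S$. We obtain a vector subbundle of $Q\times_B\widetilde S$ over the now smooth variety $\widetilde S$. It maps finitely and birationally onto $Y$, so it is the normalization. ∎

A ring retract of a normal domain is normal. Indeed, if $x/y$ is integral over the subring, write $x=yz$ in the larger ring and apply the retraction. Applying this to the projection and the zero section of the cone $\overline{A^\sharp}$ gives the following.

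**Lemma 3.** *Let $A\subseteq X_{\mathbf d}$ be $G$-stable. If $\overline{\pi(A^\sharp)}$ is not normal at one of its points $(U,V)$, then $\overline{A^\sharp}$ is not normal at that point, and $\overline A$ is not normal at $U\oplus V$.* ∎

## 3. Gluing

An *open class* is a full subcategory $\mathcal C$ of $\operatorname{mod}\Lambda$, closed under isomorphisms, finite direct sums and direct summands, whose loci $\mathcal C(\mathbf d)\subseteq X_{\mathbf d}$ are open. Call it *good* if every component $Z$ of every $\mathcal C(\mathbf d)$ satisfies (1)–(4) of Theorem A and the following auxiliary property.

**(5)** If $Z'$ is the reduced union of the other components, then the scheme $Z\cap Z'$ is reduced at each of its points that has codimension one in $Z$.

The module scheme is smooth at $M$ whenever $\operatorname{Ext}^2(M,M)=0$ [Ge]. Hence an open class consisting of such modules is good.

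**Proposition 4.** *Let $\mathcal L$ and $\mathcal R$ be good open classes satisfying:*

- **(G1)** *$\operatorname{Hom}(\mathcal R,\mathcal L)=0=\operatorname{Ext}^1(\mathcal L,\mathcal R)$.*
- **(G2)** *If $0\to U\to M\to V\to0$ is non-split, with $U\in\mathcal L$ and $V\in\mathcal R$, then $M\cong U'\oplus V'$ with $U'\in\mathcal L$, $V'\in\mathcal R$ and $\mathbf{dim}\,V'\neq\mathbf{dim}\,V$.*

*Then the modules isomorphic to some $U\oplus V$, with $U\in\mathcal L$ and $V\in\mathcal R$, form a good open class $\mathcal C$.*

*Proof.* We use Lemma 1 with $B=\mathcal L(\mathbf a)\times\mathcal R(\mathbf d-\mathbf a)$. By (G2), $\mathcal C(\mathbf d)$ is the union over $\mathbf a$ of the images of the maps $\mu$. So it is open.

By (G1) and Krull–Schmidt, $U\oplus V$ determines $U$ and $V$ up to isomorphism. Call $\mathbf{dim}\,U$ its *type*. The modules of each type form a constructible set, so every irreducible closed subset of $\mathcal C(\mathbf d)$ has a generic type. By (G2), in the model for $\mathbf a$, the extensions whose middle term has type $\mathbf a$ form exactly the zero section.

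Let $A\subseteq\mathcal C(\mathbf d)$ be closed, irreducible and $G$-stable. Since $\sharp$ commutes with closure, we obtain:

> $(\dagger)$ If $A$ has generic type $\mathbf a$, then $A^\sharp\subseteq B$. Otherwise no component of $A^\sharp$ lies in $B$.

**Step 1: two cases.** Suppose that the component $Z$ contains a module of type $\mathbf a$, so that $Z^\sharp\ne\emptyset$.

*Case I: $Z$ has generic type $\mathbf a$.* By $(\dagger)$, $Z^\sharp$ is a union of components of $B$. We claim that there is only one.

Suppose that $Y_1\neq Y_2$ both occur. Since $\mu$ is open, the modules isomorphic to $U\oplus V$ with $(U,V)\in Y_1\setminus Y_2$ contain a dense open subset of $Z$. So do those with $(U,V)\in Y_2$. These two sets therefore meet. But $U\oplus V$ determines $U$ and $V$, and $Y_2$ is stable under $\mathrm{GL}_{\mathbf a}\times\mathrm{GL}_{\mathbf d-\mathbf a}$. This is a contradiction. Thus
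$$Z^\sharp=Z_1\times Z_2$$
for components $Z_1$ of $\mathcal L(\mathbf a)$ and $Z_2$ of $\mathcal R(\mathbf d-\mathbf a)$.

*Case II: $Z$ has another generic type.* By $(\dagger)$, every component of $Z^\sharp$ has rank at least one.

**Step 2: property (4).** Let $N=U\oplus V$ have maximal orbit in $Z$, and let $\mathbf a$ be its type. In Case II, the fibre of $Z^\sharp$ over $(U,V)$ has positive dimension. The middle term of a nonzero element of this fibre lies in $Z$ and degenerates to $N$. It is not isomorphic to $N$ by (G2), which contradicts maximality.

So we are in Case I. The orbits of $U$ and $V$ are maximal in $Z_1$ and $Z_2$. Hence $Z^\sharp$ is smooth at $(U,V)$, and $Z$ is smooth at $N$.

**Step 3: localization.** Each remaining property can fail only on a proper closed $G$-stable subset of $Z$. The components of such a subset are $G$-stable. It therefore suffices to work at the generic point of an irreducible closed $G$-stable subset $D\subset Z$ of codimension $c\in\{1,2\}$.

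Choose $\mathbf a$ to be the generic type **of $D$**. Let $T$ be a component of $D^\sharp$, with generic point $\eta$. By $(\dagger)$, $T\subseteq B$. By smoothness of $\mu$ and $q$, it suffices to check the properties for $Z^\sharp$ and $Z'^\sharp$ at $\eta$. Every component $Y\supseteq T$ of $Z^\sharp$, with support $S$ and rank $e$, satisfies
$$c=e+\operatorname{codim}_S T.\tag{$\ddagger$}$$

**Step 4: Case I.** Put $Y=Z^\sharp=Z_1\times Z_2$. Its normalization is $\widetilde Z_1\times\widetilde Z_2$, so it inherits (1)–(3) from its factors.

For (5), let $c=1$, and let $B'$ be the union of the components of $B$ other than $Y$. By Lemma 2(a), any other component of $K$ containing $T$ has support different from $Y$. That support either lies in $B'$ or equals $T$. So at $\eta$ we have an inclusion of schemes
$$Y\cap Z'^\sharp\subseteq Y\cap(B'\cup T).$$
If $T\not\subseteq B'$, the right side equals $T$ at $\eta$. If $T\subseteq B'$, then $T$ is $D_1\times Z_2$ or $Z_1\times D_2$ for a prime divisor $D_i\subset Z_i$. The right side then equals $T$ at $\eta$ by (5) for $\mathcal L$ or $\mathcal R$.

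**Step 5: Case II with $c=1$.** By $(\ddagger)$, $e=1$ and $S=T$. By Lemma 2(a), there is only one such $Y$, and it is a line bundle over a smooth dense open subset of $T$. This proves (1).

Let $Y'\neq Y$ be any component of $K$ containing $T$. Its rank is at most one, because $\dim K_b=1$ for general $b\in T$. If its rank were one, Lemma 2(a) would give $K_b\subseteq Y'$ for these $b$, and so $Y\subseteq Y'$. Thus $Y'\subseteq B$. The line bundle $Y$ meets $B$ in its reduced zero section near $\eta$, which proves (5).

Properties (1) and (5) are now established for $Z$. By smoothness they hold for $Z^\sharp$ and $Z'^\sharp$ in every model.

**Step 6: Case II with $c=2$.** By $(\ddagger)$, $\operatorname{codim}_ST\le1$ for every component $Y\supseteq T$ of $Z^\sharp$. The normalization of $Z^\sharp$ is the disjoint union of the normalizations of its components. So Lemma 2(b) proves (2).

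For (3), assume $\operatorname{char}k=0$. If $e=2$, then $S=T$ and $Y$ is smooth at $\eta$. So let $e=1$, in which case $T$ is a divisor in $S$.

The projection $p\colon C=\mathbb P(Y)\to S$ is projective and birational. It is finite near $\eta$, since $\dim p^{-1}(T)\le\dim T$. By (1), $C$ is regular in codimension one, so it is smooth over a neighbourhood of $\eta$. Over this neighbourhood, the tautological line bundle in $Q\times_BC$ is the normalization of $Y$. It therefore suffices to show that $p$ is unramified over $\eta$.

Let $\Delta\subset C$ be a prime divisor dominating $T$, and let $\widehat\Delta\subset Y$ be the cone over it. Take a general point $y=(b,\xi)$ of $\widehat\Delta$. The equations of $K$ are linear on the fibres of $Q$, so
$$\ker dp_{[y]}=(T_yY\cap K_b)/k\xi.$$
This is zero if $\dim K_b=1$.

Otherwise $K_b\not\subseteq Y$, because $p^{-1}(b)$ is finite. By (1), $Y$ is the only component of $Z^\sharp$ through $y$. Hence the irreducible set $K_b$ lies in $Z'^\sharp$, and consequently $\widehat\Delta\subseteq Z'^\sharp$. Property (5) gives
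$$T_yY\cap K_b\subseteq T_y(Y\cap Z'^\sharp)=T_y\widehat\Delta.$$
So $\ker dp_{[y]}$ is tangent to $\Delta$. But $\Delta\to T$ is dominant and generically finite, hence generically étale in characteristic zero. Therefore $\ker dp_{[y]}=0$. ∎

## 4. Proof of Theorem A

We show that $\operatorname{mod}\Lambda$ is good. Proposition 4 applies to a decomposition into blocks, so we may assume that $\Lambda$ is connected.

### Piecewise hereditary algebras

Identify $D^b(\operatorname{mod}\Lambda)$ with $D^b(\mathcal H)$. Here $\mathcal H$ is either $\operatorname{mod}H$ with $H$ hereditary, or $\operatorname{coh}\mathbb X$ for a weighted projective line [GL]. Every object has the form $E=\bigoplus E_i[i]$ with $E_i\in\mathcal H$. Every nonzero object of $\mathcal H$ has nonzero Grothendieck class, as is seen from its length, or from its rank and degree.

Put $\mathcal A_i=\operatorname{mod}\Lambda\cap\mathcal H[i]$. Only finitely many $\mathcal A_i$ are nonzero, since every nonzero module receives a nonzero map from $\Lambda$. For $M\in\mathcal A_i$ we have $\operatorname{Ext}^2(M,M)=0$.

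*Each $\mathcal A_i$ is open.* The algebra $\Lambda$ has finite global dimension. So for fixed $P\in D^b(\operatorname{mod}\Lambda)$, the spaces $\operatorname{Hom}(P,M[j])$ are the fibrewise cohomology of a bounded complex of vector bundles on $X_{\mathbf d}$. Their vanishing, for any set of indices $j$, is an open condition.

If $\mathcal H=\operatorname{mod}H$, then $E\in\mathcal H$ if and only if $\operatorname{Hom}(H,E[j])=0$ for all $j\ne0$. This gives openness.

If $\mathcal H=\operatorname{coh}\mathbb X$, we claim that $E\in\mathcal H$ if and only if there are a tilting bundle $T$ and a simple sheaf $S$ at an ordinary point such that
$$\operatorname{Hom}(T,E[j])=0\quad(j\neq0),\qquad \operatorname{Hom}(S,E)=0.$$
For $E\in\mathcal H$, take $T$ sufficiently negative and $S$ away from the torsion of $E$. Conversely, the first condition forces $E_i=0$ for $i\ne0,1$, and $\operatorname{Hom}(T,E_1)=0$. Thus $E_1$ is a vector bundle. Its rank is $\dim\operatorname{Ext}^1(S,E_1)$, which is zero by the second condition. The claim exhibits $\mathcal A_i(\mathbf d)$ as a union of open sets.

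Hence each $\mathcal A_i$ is good. Now argue by induction on $j$, taking $\mathcal L=\operatorname{add}\bigcup_{i<j}\mathcal A_i$ and $\mathcal R=\mathcal A_j$. Condition (G1) holds because $\mathcal H$ is hereditary.

For (G2), shift so that $j=0$, and take cohomology with respect to $\mathcal H$. Then $V\in\mathcal H$, while $U$ has cohomology only in positive degrees. A nonzero class in $\operatorname{Hom}(V,U[1])$ is a nonzero morphism $\xi\colon V\to H^1(U)$ in $\mathcal H$. The long exact sequence shows that the middle term $M$ has no negative cohomology and that $H^0(M)=\ker\xi$. So $M\cong U'\oplus V'$ with $U'\in\mathcal L$ and $V'=\ker\xi\in\mathcal R$. Finally,
$$[V]-[V']=[\operatorname{im}\xi]\neq0.$$
Proposition 4 completes the induction.

### Shod algebras

A shod algebra of global dimension at most two is quasi-tilted, so it is already covered. Otherwise, let $\mathcal L$ be the additive closure of the indecomposables all of whose predecessors have projective dimension at most one. Let $\mathcal R$ be the additive closure of the remaining indecomposables.

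By [CL] and [ACT, Theorem 4.2], as collected in [B4, Section 1], condition (G1) holds and the modules in $\mathcal R$ have injective dimension at most one. Moreover, $\mathcal L$ is the class cogenerated by a single module $J$, and $\mathcal R=\{M:\operatorname{Hom}(M,J)=0\}$.

By Smalø's theorem (see [AIR, Propositions 1.1 and 1.2]), the torsion class $\mathcal R$ is then generated by a module $P\in\mathcal R$ with $\operatorname{Hom}(\mathcal R,\tau P)=0$. Thus $\mathcal L=\{M:\operatorname{Hom}(P,M)=0\}$. Both classes are open, and $\operatorname{Ext}^2(M,M)=0$ on each, so both are good.

For a minimal projective presentation $P_1\to P_0\to P\to0$, the number
$$\theta(M)=\dim\operatorname{Hom}(P,M)-\dim\operatorname{Hom}(M,\tau P)$$
equals $\dim\operatorname{Hom}(P_0,M)-\dim\operatorname{Hom}(P_1,M)$. It therefore depends only on $\mathbf{dim}\,M$. It is nonpositive on $\mathcal L$ and positive on nonzero modules in $\mathcal R$.

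To check (G2), suppose that $0\to U\to U'\oplus V'\to V\to0$ is exact with $\mathbf{dim}\,V'=\mathbf{dim}\,V$. The kernel of $V'\to V$ embeds in $U$, so it lies in $\mathcal L$. The cokernel lies in $\mathcal R$ and has the same dimension vector. Applying $\theta$ shows that both vanish, so the sequence splits. Proposition 4 now applies. ∎

## 5. Proof of Theorem B

The quiver of a canonical algebra has a source $0$, a sink $\omega$, and $t$ arms from $0$ to $\omega$ of lengths $m_i$. After a change of coordinates and a rescaling of arrows, its parameters are distinct elements $\lambda_1,\dots,\lambda_t\in k$, and the relations take the following form: there is a pencil $f(z)=f_0+zf_1\colon M_0\to M_\omega$ such that the composite along arm $i$ is $f(\lambda_i)$.

When $d_0=d_\omega$, let $A\subseteq X_{\mathbf d}$ be the open set where $\det f\not\equiv0$. Every summand of a module in $A$ has equal dimensions at $0$ and $\omega$. Such modules are regular, hence periodic [Ri, 3.7]. So if $A\ne\emptyset$, then $\overline A=\overline{\mathcal U(\mathbf d)}$.

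**Part (1).** This example was suggested by Bobiński's non-normal orbit closures in type $(2,2,2,2)$ [B5]. List the dimensions at the source, the six middle vertices and the sink. Take
$$\mathbf a=(0;1,1,1,1,1,1;2),\qquad\mathbf b=(2;1,1,1,1,0,0;0),\qquad \mathbf d=\mathbf a+\mathbf b.$$
A module $U\in X_{\mathbf a}$ is a tuple $w_1,\dots,w_6\in k^2$. A module $V\in X_{\mathbf b}$ is a tuple of linear forms $\det(v_i,-)$, with $v_1,\dots,v_4\in k^2$.

Let $B\subset\mathbb A^{20}$ be the open set where $v_i\ne0\ne w_i$ for $i\le4$. Then $V$ is generated at $0$, and no arrow goes from the support of $U$ to that of $V$. So $(*)$ holds.

An extension has linear forms $y_5,y_6$ on the first arrows of arms $5$ and $6$, and $f(\lambda_j)=w_jy_j$ for $j=5,6$. For $i\le4$, the map $f(\lambda_i)$ is therefore a nonzero multiple of $w_5y_5+\kappa_iw_6y_6$, where the constants $\kappa_i$ are distinct and nonzero. Arm $i$ can realize this composite if and only if
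$$y_5(v_i)w_5+\kappa_i\,y_6(v_i)w_6\in kw_i,\tag{5.1}$$
and then it does so uniquely up to a coboundary. Thus $K_{(U,V)}$ is the space of solutions $(y_5,y_6)$ of (5.1).

The set $A^\sharp$ is defined by the independence of $w_5,w_6$ and of $y_5,y_6$. On it, (5.1) determines $w_1,\dots,w_4$ up to scalars. So $A^\sharp$ is irreducible of dimension $4+4+8+4=20$. It is stable under scalars and misses the zero section. Hence $S=\overline{\pi(A^\sharp)}$ is irreducible of dimension at most $19$.

Let $T=\{w_6=0\}\subset B$, of dimension $18$, and fix a general point of $T$. Choose coordinates in which $w_5=(1,0)$ and $w_i$ is proportional to $(s_i,1)$ for $i\le4$. If we replace $w_6$ by $(x,1)$, then (5.1) becomes
$$y_5(v_i)=\rho_i\,y_6(v_i),\qquad\text{where }\rho_i=\kappa_i(s_i-x).$$
This has a solution with $y_5,y_6$ independent whenever the $\rho_i$ are distinct and have the same cross-ratio as the points $[v_i]\in\mathbb P^1$.

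For general $s_i$, the four linear factors in
$$\frac{(\rho_1-\rho_3)(\rho_2-\rho_4)}{(\rho_1-\rho_4)(\rho_2-\rho_3)}$$
have distinct zeros $x=(\kappa_is_i-\kappa_js_j)/(\kappa_i-\kappa_j)$. The cross-ratio is therefore a separable function of $x$ of degree two. So for general $v_i$, two distinct values of $x$ work.

Rescaling $w_6$ can be compensated by rescaling $y_6$. Thus, through a general point of $T$, the variety $S$ contains two distinct lines of the $w_6$-plane. It follows that $T\subsetneq S$, that $\dim S=19$, and that the tangent spaces of $S$ along $T$ have dimension $20$. So $S$ is singular along the divisor $T$, and hence non-normal along it.

By Lemma 3, $\overline{A^\sharp}$ is non-normal along $T$, which has codimension two in it. The non-normal locus of $\overline A$ therefore has codimension at most two. By Theorem A(1), it has codimension exactly two.

**Part (2).** For $\mathbf d=(1;1,1,0;1)$, the variety $X_{\mathbf d}=\overline A$ is the familiar three-dimensional quadric cone $x_1y_1=x_2y_2$.

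**Part (3).** We realize a given variety as a variety of submodules, an idea used for example in [Re]. Take vertices $0,1,2$, three arrows $0\to1$ spanning $E=k^3$, and three arrows $\beta_1,\beta_2,\beta_3\colon1\to2$. Let the relations be the kernel of the surjection from the span of the paths of length two onto $L=\langle\gamma_0,\dots,\gamma_3\rangle\cong k^4$ given by
$$\beta_1x=x_0\gamma_2-x_1\gamma_0,\qquad\beta_2x=x_0\gamma_3-x_2\gamma_1,\qquad\beta_3x=x_1\gamma_2-x_2\gamma_3$$
for $x=(x_0,x_1,x_2)\in E$. This algebra is triangular, has three vertices and is not hereditary. So it has global dimension two.

Let $\mathbf d=(1,2,1)$. The modules generated at $0$ form an open subset of $X_{\mathbf d}$. They are the quotients of the projective module $(k,E,L)$ by the submodules $(0,kx,\ker\eta)$. This open subset is a principal $\mathrm{GL}_2\times\mathrm{GL}_1$-bundle over
$$\{([x],[\eta])\in\mathbb P(E)\times\mathbb P(L^*):\eta(\beta_ix)=0\text{ for }i=1,2,3\}.$$
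In the chart $x_0=\eta_0=1$, eliminating $\eta_2$ and $\eta_3$ leaves the Whitney umbrella $x_1^2=\eta_1x_2^2$. This is an irreducible surface that is singular along a line.

Where $x_1x_2\neq0$, the vectors $\beta_ix$ are independent. The submodule is then projective, so the quotient lies in $\mathcal P(\mathbf d)$. Thus an open subset of $\overline{\mathcal P(\mathbf d)}$ maps smoothly onto the umbrella. ∎

## 6. Proof of Theorem C

For a quiver $\Gamma$, put
$$\operatorname{Iso}(\Gamma,\beta)=\overline{\{(R,R'):R\cong R'\}}\subseteq\operatorname{Rep}(\Gamma,\beta)^2.$$
This variety is irreducible. We show that for wild $\Gamma$ it can be non-normal, and then transfer this to canonical algebras by Lemma 3.

**Lemma 5.** *Let $\Gamma'$ have vertices $1,2,3$, at least two arrows $2\to1$ and at least two arrows $2\to3$. Other arrows, including loops, are allowed. Then $\operatorname{Iso}(\Gamma',(1,3,1))$ is not normal at the origin.*

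*Proof.* The variety is a cone, so it suffices to find one non-normal point. Deleting arrows gives a retract, so we may assume that there are only the four stated arrows. A representation is then a pair $(a,b)$ of $2\times3$ matrices. Its isomorphism class consists of the pairs $(sag,s'bg)$ with $s,s'\in k^*$ and $g\in\mathrm{GL}_3$.

Suppose that $a$ and $b$ have rank two and different row spaces. Then there is a relation $ua=vb$ with nonzero $u,v\in k^2$, unique up to a scalar. This defines a rational map
$$\operatorname{Iso}\dashrightarrow\mathbb P^1\times\mathbb P^1,\qquad(a,b,a',b')\mapsto([u],[v]).$$
On the closure of its graph we have $ua\wedge vb=0=ua'\wedge vb'$.

Fix $c\neq0,1$ and consider the point
$$a=b=a'=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\qquad b'=\begin{pmatrix}1&0&0\\0&c&0\end{pmatrix}.$$
Over it, the two equations force $[u]=[v]\in\{[1:0],[0:1]\}$. Both values occur:

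- Add $(0,0,\epsilon)$ to the second rows of $b$ and $b'$. For $\epsilon\neq0$ the pairs are isomorphic, with $s=s'=1$, and $[u]=[1:0]$.
- Add $(0,0,\epsilon)$ to the first rows instead. The pairs are isomorphic, with $s=1$ and $s'=c$, and $[u]=[0:1]$.

So the point lies in $\operatorname{Iso}$, and the projective birational map from the graph closure has a disconnected fibre there. By Zariski's main theorem, the point is not normal. ∎

The next proof uses the local quiver construction of Le Bruyn and Procesi [LP]; compare the transfer of singularities in [Ch]. We give the argument so that it covers every characteristic.

**Lemma 6.** *Let $\Gamma$ be a connected wild acyclic quiver. There is a direct sum $R$ of sincere indecomposable representations such that $\operatorname{Iso}(\Gamma,\mathbf{dim}\,R)$ is not normal at $(R,R)$.*

*Proof.* Since $\Gamma$ is wild, there is a sincere dimension vector $\alpha$ whose symmetrized Euler pairing with each simple root is negative. Doubling it, we may assume $\langle\alpha,\alpha\rangle\le-2$.

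Such an $\alpha$ is a Schur root [Ka]. Hence a general representation of dimension $\alpha$ is stable for a fixed stability parameter [Sc, Theorem 6.1]. There is no dense orbit, so we can choose pairwise non-isomorphic stable representations $R_1,R_2,R_3$. They satisfy
$$\dim\operatorname{Hom}(R_i,R_j)=\delta_{ij},\qquad\dim\operatorname{Ext}^1(R_i,R_j)\geq2.$$

Choose cocycles $\xi$ representing bases of the spaces $\operatorname{Ext}^1(R_i,R_j)$, and regard them as the arrows $i\to j$ of a quiver $\Gamma'$. For $F\in\operatorname{Rep}(\Gamma',(1,3,1))$, define a representation $\Phi F$ of $\Gamma$ on $\bigoplus R_i\otimes F_i$ by
$$(\Phi F)_a=\bigoplus_i(R_i)_a\otimes1+\sum_\xi\xi_a\otimes F_\xi.$$
Put $R=\Phi(0)=R_1\oplus R_2^3\oplus R_3$. The image of $\Phi$ is an affine subspace complementary to the tangent space of the orbit of $R$. So $\psi(g,F)=g\cdot\Phi F$ is smooth at $(1,0)$.

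Consider the standard two-term complexes computing $\operatorname{Hom}$ and $\operatorname{Ext}^1$. The maps $(g_i)\mapsto\bigoplus1\otimes g_i$ and $(z_\xi)\mapsto\sum\xi\otimes z_\xi$ form a chain map from the complex for $(F,F')$ to the complex for $(\Phi F,\Phi F')$. By construction it is a quasi-isomorphism at $(0,0)$. Exactness of its cone is an open condition, so it is a quasi-isomorphism nearby.

Thus, near $(0,0)$, every homomorphism $\Phi F\to\Phi F'$ has the form $\bigoplus1\otimes g_i$ for a homomorphism $g\colon F\to F'$. In particular, $\Phi F\cong\Phi F'$ if and only if $F\cong F'$. Locally, then, the smooth map $\psi\times\psi$ pulls $\operatorname{Iso}(\Gamma,5\alpha)$ back to $\mathrm{GL}_{5\alpha}^2\times\operatorname{Iso}(\Gamma',(1,3,1))$. Now apply Lemma 5. ∎

We turn to Theorem C.

**Step 1: a wild quiver.** Order the weights increasingly. Put $I=\{1,2,3\}$ if $t=3$, $I=\{3,4\}$ if $t=4$, and $I=\{1\}$ if $t\geq5$. When $|I|\ge2$, the hypothesis forces $m_i\geq3$ for $i\in I$. Define
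$$l_i=\begin{cases}m_i-1,&i\notin I,\\ m_i-3,&i\in I,\ |I|\geq2,\\0,&I=\{i\}.\end{cases}$$
The quiver $\Gamma$ has one sink for each $j\in I$. For each $i$ with $l_i>0$, it also has an oriented path with $l_i$ vertices, and an arrow from the last of these to each sink $j\in I\setminus\{i\}$.

For the five types with $\sum1/(m_i-1)=2t-5$, this construction gives Euclidean quivers:

| Type | $(4,4,4)$ | $(3,5,5)$ | $(3,4,7)$ | $(2,2,3,3)$ | $(2,2,2,2,2)$ |
|---|---|---|---|---|---|
| $\Gamma$ | $\widetilde A_5$ | $\widetilde D_6$ | $\widetilde E_7$ | $\widetilde A_3$ | $\widetilde D_4$ |

For $t\le5$, a type satisfying the strict inequality is componentwise at least one of
$$(4,4,5),\quad(3,5,6),\quad(3,4,8),\quad(2,2,3,4),\quad(2,3,3,3),\quad(2,2,2,2,3).$$
Its quiver is then connected and properly contains one from the table. For $t\geq6$, the quiver is a star with at least five arms. In all cases $\Gamma$ is wild.

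Let $\beta$ be the dimension vector given by Lemma 6. For $j\in I$, let $H_j$ be the vector space at the sink $j$. Put
$$H=\bigoplus_{j\in I}H_j,\qquad H^i=\bigoplus_{j\in I\setminus\{i\}}H_j.$$
Let $O\subseteq\operatorname{Rep}(\Gamma,\beta)$ be the open set where, for each $i$, every space on path $i$ maps injectively to $H^i$. A point $R\in O$ determines flags $R_{i1}\subseteq\dots\subseteq R_{il_i}\subseteq H^i$. Two points of $O$ are isomorphic exactly when an element of $\prod\mathrm{GL}(H_j)$ carries the flags of one to those of the other.

In any representation, the kernels of the maps from path $i$ to $H^i$ form a direct summand: choose complements successively along the path. These kernels therefore vanish in a sincere indecomposable representation. By Lemma 6,
$$\operatorname{Iso}(\Gamma,\beta)\cap O^2\text{ is not normal}.\tag{6.1}$$

**Step 2: a criterion in terms of flags.** Let $\mathrm{Fl}$ and $\mathrm{Fl}'$ be varieties of tuples of flags in $H$,
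$$F_{i1}\subseteq\dots\subseteq F_{i,m_i-1},\qquad F'_{i1}\subseteq\dots\subseteq F'_{i,m_i-1}\qquad(1\le i\le t),$$
of fixed dimensions. Call a pencil $f\colon H\to H$ *compatible* with $(F,F')$ if $f(\lambda_i)F_{ih}\subseteq F'_{ih}$ for all $i,h$. Let $\Sigma\subseteq \mathrm{Fl}\times\mathrm{Fl}'$ be the set of pairs admitting a compatible pencil with $\det f\not\equiv0$. Define $\mathbf d$ by
$$d_0=d_\omega=\dim H,\qquad d_{ih}=\dim H-\dim F_{ih}+\dim F'_{ih}.$$

*Claim. If $\Sigma\ne\emptyset$ and $\overline\Sigma$ is not normal, then $\overline{\mathcal U(\mathbf d)}$ is not normal.*

Let $B$ consist of the pairs $(U,V)$ such that:

- $U_0=0$, $U_\omega=H$, $\dim U_{ih}=\dim F'_{ih}$, and all arrows of $U$ are injective;
- $V_0=H$, $V_\omega=0$, $\dim V_{ih}=\dim H/F_{ih}$, and all arrows of $V$ are surjective.

We have $\operatorname{Hom}(V,U)=0$, since $V$ is generated at $0$. An extension with submodule $V$ and quotient $U$ splits on each arm, because $U$ restricts to a projective representation there. The splittings agree at $0$ and $\omega$, where they are unique. So $(*)$ holds.

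Setting $F_{ih}=\ker(V_0\to V_{ih})$ and $F'_{ih}=\operatorname{im}(U_{ih}\to U_\omega)$ defines a smooth surjection $B\to\mathrm{Fl}\times\mathrm{Fl}'$. The pencil of an extension $0\to U\to M\to V\to0$ is compatible with $(F,F')$. Conversely, every compatible pencil arises from an extension. To see this, put
$$M_{ih}=(H\oplus F'_{ih})\big/\{(x,-f(\lambda_i)x):x\in F_{ih}\},$$
with the evident maps along the arm and with last map $(x,u)\mapsto f(\lambda_i)x+u$.

So, with $A$ as in Section 5, $\pi(A^\sharp)$ is the preimage of $\Sigma$. Lemma 3 proves the claim.

**Step 3: choosing the flags.** Put $\Theta_i=\bigoplus_{j\in I}(\lambda_i-\lambda_j)\,\mathrm{id}_{H_j}$, which is invertible on $H^i$. For $R\in O$, define $F(R)$ and $F'(R)$ as follows.

- If $i\notin I$, put $F_{ih}=R_{ih}$ and $F'_{ih}=\Theta_iR_{ih}$.
- If $I=\{i\}$, put $F_{ih}=H$ and $F'_{ih}=0$.
- If $i\in I$ and $|I|\geq2$, put
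$$F_{i\bullet}=(H_i,\ H_i\oplus R_{i1},\dots,H_i\oplus R_{il_i},\ H),\qquad F'_{i\bullet}=(0,\ \Theta_iR_{i1},\dots,\Theta_iR_{il_i},\ H^i).$$

A pencil compatible with $(F(R),F'(R'))$ satisfies $f(\lambda_i)H_i=0$ and $f(\lambda_i)H\subseteq H^i$ for $i\in I$. So its block $H_i\to H_j$ vanishes at both $\lambda_i$ and $\lambda_j$. These conditions say exactly that
$$f(z)=\bigoplus_{j\in I}(z-\lambda_j)c_j,\qquad c_j\in\operatorname{End}(H_j).$$
With $c=\bigoplus c_j$ we have $f(\lambda_i)=\Theta_ic$. The remaining compatibility conditions are therefore $cR_{ih}\subseteq R'_{ih}$. Also, $\det f\not\equiv0$ if and only if $c$ is invertible. Hence
$$(F(R),F'(R'))\in\Sigma\iff R\cong R'.\tag{6.2}$$

The map $\mathrm{GL}(H)\times O\to\mathrm{Fl}$, $(g,R)\mapsto gF(R)$, is smooth. Indeed, $O$ maps smoothly onto the fibre over $(H_i)_{i\in I}$ of the projection $\mathrm{Fl}\to\prod_{i\in I}\mathrm{Gr}(\dim H_i,H)$. The orbit map of that point has surjective differential
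$$\operatorname{End}H\to\bigoplus_{i\in I}\operatorname{Hom}(H_i,H/H_i).$$
The same argument, with $H^i$ in place of $H_i$, applies to $F'$.

The set $\Sigma$ is stable under $\mathrm{GL}(H)^2$. By (6.2), the product of these two smooth maps pulls $\overline\Sigma$ back to $\mathrm{GL}(H)^2\times(\operatorname{Iso}(\Gamma,\beta)\cap O^2)$. By (6.1) and the claim, $\overline{\mathcal U(\mathbf d)}$ is not normal. It is regular in codimension one, so by Serre's criterion it is not Cohen–Macaulay. ∎

**Corollary 7.** *There is a directing module whose orbit closure is neither normal nor Cohen–Macaulay.*

*Proof.* Apply the construction to type $(2,2,2,2,2,2)$. Then $\mathbf d$ is zero at the middle vertex of arm $1$ and equals $n=\dim H$ elsewhere. After rescaling arrows, the support algebra consists of five paths of length two with a common composite $c$. The set $A$, where $c$ is invertible, is the orbit of $P^n$. Here $P$ is the projective-injective module with $k$ at each vertex and identity maps.

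It remains to see that $P^n$ is directing over the support algebra. If $c\neq0$ on an indecomposable module $N$, then $P$ embeds in $N$, so $N\cong P$. If $c=0$, the submodule generated by $N_0$ is a direct summand. So the indecomposables fall into three classes: those with $N_0=0$; the module $P$; and those generated at $0$ with $N_\omega=0$. There are no nonzero maps from a later class to an earlier one. Hence every chain of nonzero maps between indecomposables from $P$ to $P$ consists of isomorphisms, and $P^n$ is directing. ∎
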